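\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}

\begin{document}

\title{Deletions Are Easier than Insertions for Dynamic Breadth-First Search in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Even--Shiloach bound for dynamic breadth-first search (BFS) profits from block transfers under edge deletions, but not under edge insertions. For sparse directed or undirected graphs with $n$ vertices and $\Theta(n)$ deletions, we maintain the exact levels up to depth $D$ with $\tilde O(1+D/\sqrt B)$ expected amortized I/Os per update in near-linear space. A simpler deterministic algorithm takes $O(\sort(n))$ amortized I/Os for every $D$. The previous bounds were $O(D)$ and, for undirected graphs only, $O(n/B^{2/3}+\sort(n)\log B)$. For insertions we prove a lower bound of $\tilde\Omega(\min\{D,n/B\})$ I/Os per update, valid for all algorithms that use near-linear space and treat vertex names as indivisible.
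\end{abstract}

\section{Introduction}

Let $G$ be a graph with $n$ vertices, $m$ edges and a source $s$. For a depth bound $D\le n$, the BFS level of a vertex $v$ is $d(v)=\min\{\dist(s,v),D+1\}$. In dynamic BFS the graph undergoes an online sequence of $q$ updates. After each of them, the vertices whose level has changed must be listed with their new levels. The \emph{decremental} version allows only edge deletions and the \emph{incremental} version only edge insertions.

In internal memory both versions take total time $O(mD)$. The reason is that a vertex needs attention essentially only when its level changes. On disk these accesses are unstructured, and each of them costs an I/O. Meyer~\cite{Mey08} designed an algorithm that does exploit block transfers, but it reads the whole graph for every update, however few levels change. We ask whether the two savings can be combined: \emph{can an algorithm pay only for the levels that change, and pay much less than one I/O per change?} The answer depends on the direction of the updates.

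\subsection{Computation models.}
We work in the external-memory model of~\cite{AV88}. Internal memory holds $M$ words, an I/O transfers a block of $B$ words, and $M/B$ is at least a sufficiently large constant. Sorting $N$ items takes $\sort(N)=\Theta((N/B)\log_{M/B}(N/B))$ I/Os. The notation $\tilde O$, $\tilde\Omega$ hides factors polylogarithmic in $n$. Updates may depend on the reported levels, which are determined by the graph, but not otherwise on the random choices of the algorithm.

For the lower bound we assume that vertex names are indivisible: they can be moved and copied, but not compressed or recomputed. All other information is free. Our algorithms satisfy this assumption.

\subsection{Results.}
The decremental algorithm starts from lower bounds $d_0(v)$ on the initial levels. These are the exact levels if they are known, and $0$ otherwise. With degrees taken in the initial graph, let
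\[
\Delta=\sum_v (1+\deg v)\,\bigl(d_{\rm final}(v)-d_0(v)\bigr)\;\le\;(n+2m)(D+1).
\]
We prove the following, for directed as well as undirected graphs.
\begin{enumerate}
\item Any $q$ deletions can be processed with $\tilde O(q+(n+m+\Delta)/\sqrt B)$ expected I/Os in near-linear space (Theorems~\ref{thm:bounded} and~\ref{thm:general}). For sparse graphs and $q=\Theta(n)$ this is $\tilde O(1+D/\sqrt B)$ per deletion.
\item Any $\Omega(n)$ deletions can be processed deterministically with $O(\sort(n+m))$ amortized I/Os each (Theorem~\ref{thm:sort}).
\item In near-linear space, a sequence of $n$ insertions into a sparse graph requires $\tilde\Omega(\min\{D,n/B\})$ I/Os per insertion (Theorem~\ref{thm:lower}). With unlimited space, no bound of the form in item~1 holds for insertions with a larger power of $B$ (Theorem~\ref{thm:unlimited}).
\end{enumerate}

To our knowledge, item~1 is the first dynamic BFS bound that is sensitive to the amount of change and also gains a polynomial factor in $B$. For $D$ below $n/\sqrt B$ by a polylogarithmic factor, an update costs less than one scan of the graph. Hence no static algorithm, present or future, can match it by recomputation. Item~2 is elementary and covers deeper graphs. Together they improve the decremental bound of~\cite{Mey08} for every $D$ and extend it to directed graphs.

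Item~3 shows that for $D\le n/B$ the internal-memory incremental algorithm, run unchanged on disk, is optimal up to polylogarithmic factors. For $\sqrt B\le D\le n/B$, deletions are therefore cheaper than insertions by a factor $\tilde\Omega(\sqrt B)$, although the two versions have the same bounds both in internal memory and in~\cite{Mey08}. The lower bound also applies to algorithms for mixed sequences. We do not reach the ideal speed-up of $B$ for deletions, and we do not know whether it is possible.

\subsection{Organization of the paper.}
Section~\ref{sec:review} recalls earlier algorithms and the tools we need. Section~\ref{sec:prep} introduces a random BFS tree and its layout on disk. The decremental algorithm is described in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:lower} contains the lower bound for insertions. Sections~\ref{sec:ext} and~\ref{sec:concl} give extensions and open problems.

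\section{Review of Earlier BFS Algorithms}\label{sec:review}

\noindent{\bf Internal memory.}
Even and Shiloach~\cite{ES81} keep a parent for every vertex. A vertex that has no possible parent left moves to the next level and rescans its edges. The method extends to directed graphs~\cite{HK95} and has a simple incremental counterpart. Conditional lower bounds suggest that its running time is essentially optimal for exact levels~\cite{RZ11,HKNS15}. For $(1+\varepsilon)$-approximate distances, almost-linear total time was recently achieved~\cite{Liu25,CLMW26}. The bound $m^{1+o(1)}\varepsilon^{-1}$ of~\cite{CLMW26} returns to the Even--Shiloach bound when $\varepsilon$ is small enough to give exact levels.

\medskip\noindent{\bf Static BFS in external memory.}
For sparse undirected graphs, the algorithm of Munagala and Ranade~\cite{MR99} spends one I/O per vertex. Mehlhorn and Meyer~\cite{MM02} reduce this to $O(n/\sqrt B+\sort(n))$ I/Os in total by storing clusters of small diameter together. For directed graphs, Buchsbaum et al.~\cite{BGVW00} need $O((n+m/B)\log n)$ I/Os. See~\cite{DLLLV18} for a discussion of these barriers.

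\medskip\noindent{\bf Dynamic BFS in external memory.}
Meyer~\cite{Mey08} predicts the new levels from the old ones and fetches clusters where the prediction fails. For sparse undirected graphs and $\Theta(n)$ insertions or $\Theta(n)$ deletions, this takes $O(n/B^{2/3}+\sort(n)\log B)$ amortized I/Os per update with high probability. The algorithm outputs all levels after each update. An implementation is described in~\cite{BMV13}.

\medskip\noindent{\bf Tools.}
We use two known data structures for items of $O(1)$ words.
\begin{itemize}
\item A \emph{priority queue} with at most $N$ items supports insertion and removal of the minimum in $O(\sort(N)/N)$ amortized I/Os, which is $O((\log N)/B)$~\cite{Arge03,BK98}. It allows time-forward processing~\cite{CGG95}, in which values are sent from earlier to later vertices of a given order.
\item A \emph{buffered repository tree}~\cite{BGVW00} supports inserting an item under a name, and extracting (reporting and removing) all items stored under a name. With at most $N$ insertions it occupies $O(1+N/B)$ blocks. An insertion takes $O((\log N)/B)$ and an extraction $O(\log N)$ amortized I/Os.
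\end{itemize}

\noindent{\bf Related ideas.}
Random tie-breaking has been used in Even--Shiloach trees to bound how often a vertex changes its cluster~\cite{BKS12,FG19}. Our Lemma~\ref{lem:breaks} bounds how often a whole path changes, and it uses memorylessness in the manner of Miller, Peng and Xu~\cite{MPX13}. We partition trees as in Frederickson~\cite{Fre85}. The lower bound follows the redundancy arguments of indexability theory~\cite{HKMPS02} and graph blocking~\cite{NGV96}.

\section{Preprocessing}\label{sec:prep}

Until Theorem~\ref{thm:general}, $G$ is a simple directed graph with in- and out-degrees at most $3$ and no edge into $s$.

The vertices whose level rises after a deletion all lie in the subtree of the BFS tree below the deleted edge. This suggests storing subtrees together and reloading a subtree when it is cut off. Two problems arise. First, a large subtree may be cut off many times although its levels never change. Second, a reloaded vertex needs current information about its neighbors, which are scattered over the disk. The next two subsections address these problems in turn.

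\subsection{A random BFS tree.}
A vertex $v$ is \emph{active} if $1\le d(v)\le D$. An edge $(u,v)$ is \emph{tight} if $v$ is active and $d(v)=d(u)+1$. An \emph{epoch} of $v$ is a maximal period during which $v$ is active and keeps its level. There are at most $n+\Delta$ epochs altogether.

Let $h=\lceil\sqrt B\,\rceil$ and draw $\rho$ uniformly from $\{0,\dots,h-1\}$. Level $1$ and all positive levels congruent to $\rho$ modulo $h$ are \emph{head levels}, and the active vertices on them are \emph{heads}. Every edge $e$ receives an independent weight $w(e)$ with $\Prob[w(e)=k]=2^{-k-1}$ for $k\ge0$. These choices are made once.\footnote{To fit keys into $O(1)$ words, cap the weights at $n$. The cap takes effect with probability at most $3n2^{-n}$, and the algorithm then loads at most $n$ vertices per deletion. This does not affect the expected bounds.}

The \emph{value} of a tight edge $(u,v)$ is $w(u,v)$ if $v$ is a head, and $\key(u)+w(u,v)$ otherwise. For active $v$, let $\key(v)$ be the largest value of a tight edge into $v$. The \emph{parent} of $v$ is the tail of such an edge, with ties going to the smallest name. This defines a BFS tree.

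Let $j$ be the largest head level with $j\le d(v)$. Let $\mathcal F(v)$ be the family of paths that lead from a vertex on level $j-1$ to $v$ and have $d(v)-j+1$ edges. These paths consist of at most $h$ edges, all of them tight. The tree path in $\mathcal F(v)$ is the \emph{certificate} of $v$. By induction on $d(v)$, the certificate has weight $\key(v)$, and this is the maximum weight in $\mathcal F(v)$. A deletion \emph{breaks} the certificate if it removes one of its edges or changes the level of its first vertex.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item[(a)] During an epoch of $v$, the family $\mathcal F(v)$ only loses paths. In particular, $\key(v)$ does not increase.
\item[(b)] Let $u$ be the parent of $v$. Suppose that a deletion spares the edge $(u,v)$, that $u$ keeps its level, and that either $v$ is a head or $u$ keeps its key. Then $v$ keeps its level, key and parent.
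\item[(c)] A vertex whose certificate is not broken keeps its level, key and parent.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider a path of $\mathcal F(v)$ after a deletion, with first vertex $x$. The path existed before. The old level of $x$ was at most $j-1$, since levels never drop. It was at least $j-1$, since otherwise the path would have given $v$ a smaller level.

(b) The edge $(u,v)$ shows that $v$ keeps its level. By the argument for (a), every edge $(u',v)$ that is now tight was tight before, so $u'$ has kept its level. By (a), the value of this edge has not increased. The value of $(u,v)$ is unchanged, so it is still chosen.

(c) Apply (b) along the certificate.
\end{proof}

The family $\mathcal F(v)$ may be exponentially large, and a chosen path could be hit again and again. The weights prevent this.

\begin{lemma}\label{lem:breaks}
Fix $\rho$, the deletion sequence and an epoch of $v$. The expected number of deletions that break the certificate of $v$ in this epoch is at most $9h+1$.
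\end{lemma}
\begin{proof}
The term $1$ accounts for the deletion that ends the epoch. Every other deletion removes from $\mathcal F(v)$ the paths through the deleted edge, and the paths whose first vertex leaves level $j-1$. The latter are exactly the paths containing an out-edge of such a vertex. We can therefore split the epoch into \emph{steps}, each of which removes all paths through one edge and leaves the family nonempty. The steps do not depend on the weights.

Call a step with edge $e$ a \emph{hit} if some maximum-weight path of the current family contains $e$. A certificate has maximum weight until it is removed, so every break causes a hit.

Consider a step in which some path contains $e$, and fix all weights except $w(e)$. Let $\alpha$ be the maximum weight of a path avoiding $e$, and $\beta+w(e)$ the maximum weight of a path containing $e$. Put $\theta=\alpha-\beta$. The step is a hit if and only if $w(e)\ge\theta$. It lowers the maximum weight by at least $1$ if $w(e)\ge\theta+1$. For every integer $\theta$,
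\[
\Prob[w(e)\ge\theta]\le 2\,\Prob[w(e)\ge\theta+1].
\]
Summing over the steps, the expected number of hits is at most twice the expected total decrease of the maximum. This is at most $2\,\Exp[X]$, where $X$ is the maximum weight at the start of the epoch.

There are at most $3^h$ paths, and $\Exp[(3/2)^{w(e)}]=2$. By Jensen's inequality,
\[
(3/2)^{\Exp[X]}\le \Exp\bigl[(3/2)^X\bigr]\le 3^h\cdot 2^h .
\]
Hence $\Exp[X]\le h\ln 6/\ln(3/2)<4.5\,h$.
\end{proof}

\subsection{The layout on disk.}
The active vertices are partitioned into \emph{boxes}. The \emph{state} of an active vertex consists of its level, key, parent and box. The state of any other vertex is just its level. \emph{Neighbors} are in- and out-neighbors in the initial graph.

The \emph{file} of an active vertex $v$ holds its state, its incident edges with their weights, marks on its deleted in-edges, and a possibly outdated copy of the state of each neighbor. A \emph{notice} from $u$ to $v$ holds a state of $u$ and a time stamp. Files and notices have $O(1)$ words. They are kept in a buffered repository tree, and the following invariants hold between deletions.
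\begin{itemize}
\item[(I1)] Every box induces a connected subtree of the BFS tree, in which only the root can be a head. The box is named after its root.
\item[(I2)] Under the name of a box, the repository stores the files of its members and notices addressed to them. Updating the file of a member with the latest notice from each neighbor, if there is one, yields the current states of all its neighbors.
\item[(I3)] Under a separate \emph{directory} name for each vertex, the repository stores time-stamped states of that vertex. The latest one is current.
\end{itemize}
By (I2), a vertex that has been loaded knows where its neighbors are stored. It can thus tell them its new state, including its new location, by buffered insertions and without reading them.

\section{The Dynamic Decremental Algorithm}\label{sec:alg}

Consider the deletion of an edge $(a,b)$. We call states before the deletion \emph{old} and states after it \emph{new}. We look up $b$ in the directory. If $b$ is not active, nothing needs to be done. Otherwise we open the box of $b$, called the \emph{first box}, and mark the edge as deleted in the file of $b$. We then perform a sweep and repack the vertices that it has loaded.

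\medskip\noindent{\bf Opening a box.}
We extract everything stored under its name and apply the notices to the files by sorting. The box ceases to exist and its members are now \emph{loaded}. Their files show the old states of their neighbors.

The sweep uses a priority queue ordered by pairs (level, vertex). For each loaded vertex $u$ with old level $i$, we insert its file at $(i,u)$. We also insert a \emph{cancellation} from $u$ at $(i+1,v)$ for every out-neighbor $v$.

\medskip\noindent{\bf The sweep.}
We empty the queue in order. The work on pairs with first component $i$ is called round $i$. If the items at $(i,v)$ do not include the file of $v$, they are discarded. Otherwise $v$ is \emph{tested}. An undeleted edge $(u,v)$ is a \emph{candidate} if
\begin{itemize}
\item the items include an \emph{offer} from $u$, or
\item the file shows $u$ on level $i-1$ and the items include no cancellation from $u$.
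\end{itemize}
The key of $u$ is taken from the offer in the first case and from the file in the second.

If there is a candidate, $v$ \emph{settles} on level $i$. It computes its key and parent from the candidates, and inserts an offer with its key at $(i+1,x)$ for every out-neighbor $x$. If there is no candidate and $i<D$, the file is reinserted at $(i+1,v)$. If there is none and $i=D$, the vertex gets level $D+1$. Files that leave the queue for good are appended to a list.

\medskip\noindent{\bf Opening further boxes.}
The first test of $v$ takes place on its old level, and it reveals whether the level or the key of $v$ changes. Let $x$ be an old child of $v$ that lies in a different box. By (I1), $x$ is the root of that box. We open the box at this moment if
\begin{itemize}
\item the level of $v$ changes, or
\item the key of $v$ changes and $x$ is not a head.
\end{itemize}
Thus every vertex is loaded, if at all, before the round of its old level. No box is opened twice: each root has one parent, and the parent of the root of the first box lies on a smaller level than all loaded vertices.

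\medskip\noindent{\bf Repacking.}
Let $A$ be the set of loaded vertices that are still active. Consider the forest on $A$ formed by the new tree edges $(u,v)$ with $u,v\in A$ and $v$ not a head. We process it bottom-up. The \emph{piece} of $v$ consists of $v$ and the pieces of those children that have not been cut off. If $v$ is a head, or if its piece has at least $B$ vertices, the piece is cut off and becomes a new box with root $v$. A new box has fewer than $3B$ members.

At the top of each tree of the forest, a piece with fewer than $B$ vertices may remain. Its top vertex is not a head, so its parent is active and was not loaded. The members of the piece \emph{join} the box of that parent, whose name is in the file of the top vertex. Two rounds of time-forward processing compute all assignments.

Next, loaded neighbors exchange their new states by sorting. Every loaded vertex inserts a notice into the box of each active neighbor that was not loaded, and inserts its new state into the directory. The files of $A$ are inserted into their boxes. Finally, we report the loaded vertices whose level has changed, sorted by name.

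\medskip\noindent{\bf Initialization, queries and space.}
At the start, every vertex $v\ne s$ with $d_0(v)\le D$ is loaded on level $\max\{1,d_0(v)\}$, and its file shows no neighbor on a level below $D+1$ except $s$. One sweep without any opening of boxes, followed by repacking, establishes the invariants. All other vertices are entered in the directory directly.

A directory look-up extracts the entries of a vertex and reinserts the latest one. It also answers level queries, in $O(\log n)$ amortized I/Os.

Whenever $n$ insertions into the repository have accumulated at the end of an operation, we rebuild it. In doing so we apply all notices and drop obsolete directory entries. This costs $O((\log n)/B)$ amortized I/Os per insertion. Since one deletion causes $O(n)$ insertions, the repository always has $O(n)$ items, and so has the queue.

\begin{lemma}\label{lem:correct}
The algorithm computes the new states correctly and restores (I1)--(I3).
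\end{lemma}
\begin{proof}
We prove two claims together by induction on $i$.
\begin{enumerate}
\item[(1)] Every vertex with old level $i$ whose level, key or parent changes is loaded before round $i$.
\item[(2)] A loaded vertex settles in round $i$ if and only if its new level is $i$, and it then obtains the correct key and parent.
\end{enumerate}

For (1), let $v$ be such a vertex and $u$ its old parent. By Lemma~\ref{lem:stable}(b), either $v=b$, or the level of $u$ changes, or the key of $u$ changes and $v$ is not a head. In the first case $v$ is in the first box. In the other cases $u$ was loaded by induction, and its test in round $i-1$ detected the change. Then $v$ was either loaded together with $u$, or its box was opened in that round.

For (2), we show that the candidates of a vertex $v$ tested in round $i$ are exactly the undeleted edges $(u,v)$ for which $u$ has new level $i-1$. If $u$ is loaded, a file entry showing level $i-1$ is cancelled. By induction, $u$ sends an offer to $(i,v)$ precisely when its new level is $i-1$, and the offer has the correct key. If $u$ is never loaded and its old level is at most $i-1$, then by (1) the file of $v$ shows its new level and key. If its old level is larger, then so is its new level, and the edge is not a candidate.

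The tests of $v$ start at a lower bound on its new level and proceed one level at a time. So $v$ settles on the correct level, with the correct key and parent. This argument also covers the initialization.

By (1), the members of an unopened box keep their states. Repacking forms new boxes that satisfy (I1), and attaches connected pieces without heads to existing boxes. The root of a new box was loaded, so its name is not in use. Every state that changed belongs to a loaded vertex. It was passed directly to the loaded neighbors, and sent to the boxes of the other active neighbors, which have not moved. This gives (I2), and (I3) is immediate.
\end{proof}

\section{Analysis}\label{sec:analysis}

We first count the loaded vertices and then the opened boxes. Let $P$ be the total number of certificate breaks, over all vertices and deletions. By Lemma~\ref{lem:breaks},
\begin{equation}\label{eq:P}
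\Exp[P]\le(9h+1)(n+\Delta).
\end{equation}

\begin{lemma}\label{lem:loads}
The $q$ deletions load at most $2P+4qB$ vertices, counted with multiplicity.
\end{lemma}
\begin{proof}
Consider a box other than the first, with root $x$, opened by the parent $v$ of $x$. If $x$ is a head, then $v$ is the first vertex of the certificates of all members, and the level of $v$ has changed. Otherwise the certificate of $v$ is broken by Lemma~\ref{lem:stable}(c), and by (I1) it is a prefix of the certificates of all members. In both cases all members have broken certificates.

It remains to bound the number $U$ of loads of vertices with unbroken certificates. These occur only in first boxes. A box has fewer than $3B$ members when it is created, gains members only by joins, and is opened at most once. If $J$ is the total number of vertices that join a box, counted with multiplicity, then $U\le 3qB+J$.

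Within a box, a broken certificate of a parent implies a broken certificate of its child. So the members of the first box with unbroken certificates form a connected subtree. They keep their levels and parents, and hence lie in a single tree of the repacking forest. Fewer than $B$ vertices of that tree join an existing box. Therefore $J\le P+qB$, and the number of loads is at most $P+U\le 2P+4qB$.
\end{proof}

\begin{lemma}\label{lem:boxes}
The expected number of boxes ever created is
\[
O\bigl(q+(n+\Delta)/h+h(n+\Delta)/B\bigr).
\]
\end{lemma}
\begin{proof}
A new box whose root is not a head has at least $B$ members, all of which have just been loaded. There are at most $(n+2P+4qB)/B$ such boxes by Lemma~\ref{lem:loads}, and (\ref{eq:P}) applies.

A box with a head $x$ as its root is created either when an epoch of $x$ begins, or when $x$ is loaded and keeps its level. In the latter case there are two possibilities. The first is that $x$ is the root of a first box, which happens at most $q$ times overall. The second is that the parent of $x$ has changed its level. This happens at most three times per epoch of $x$, because the edge from that parent cannot become tight again during the epoch.

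So there are at most $q$ such boxes, plus four for each epoch on a head level. The epochs do not depend on $\rho$. At most three of them are on level $1$, and every other one is on a head level with probability $1/h$.
\end{proof}

\begin{theorem}\label{thm:bounded}
In a directed graph with in- and out-degrees at most $3$, the exact BFS levels can be maintained under $q\ge1$ edge deletions with
\[
O\bigl((q+(n+\Delta)/\sqrt B)\log n\bigr)
\]
expected I/Os in total, using $O(1+n/B)$ blocks.
\end{theorem}
\begin{proof}
Each load causes $O(1)$ operations on the queue and $O(1)$ insertions into the repository. Each unit increase of a level causes $O(1)$ further queue operations. Every item takes part in $O(1)$ sorting steps. All of this costs $O((\log n)/B)$ amortized I/Os per item.

In addition, each deletion and each opened box costs $O(\log n)$ I/Os. This pays for the extractions and for rounding up to whole blocks in the sorting steps. No more boxes are opened than created. By (\ref{eq:P}) and Lemmas~\ref{lem:loads} and~\ref{lem:boxes}, the expected total is
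\[
O\Bigl(\Bigl(q+\frac{n+\Delta}{h}+\frac{h(n+\Delta)}{B}\Bigr)\log n\Bigr),
\]
and $h=\lceil\sqrt B\,\rceil$.
\end{proof}

Reducing the degrees gives the result for all graphs.

\begin{theorem}\label{thm:general}
In any simple directed or undirected graph, the exact BFS levels can be maintained under $q\ge1$ edge deletions with
\[
O\bigl(q\log n+(n+m+\Delta)\log^3 n/\sqrt B\bigr)
\]
expected I/Os in total, using $O(1+(m+n\log n)/B)$ blocks. For $m=O(n)$ and $q=\Theta(n)$, this is $O(\log n+D\log^3 n/\sqrt B)$ per deletion.
\end{theorem}
\begin{proof}
Replace each undirected edge by two directed ones, and let $L=\lceil\log_2 n\rceil+1$. Attach two binary trees to every vertex $v$. In each, the root $v$ has a single child and all leaves have depth exactly $L$. A balanced tree hanging from a path achieves this with $O(\deg v+L)$ vertices.

The first tree has one leaf per out-edge of $v$ and is directed away from $v$. The second has one leaf per in-edge, and its edges are present in both directions. An original edge $(u,v)$ now joins its leaf at $u$ to its leaf at $v$. Edges into $s$ are dropped. All in- and out-degrees are at most $3$. The new graph can be built by sorting, and a static search tree maps original edges to new ones.

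The second tree can be left only through $v$. So the distance of $v$ becomes $(2L+1)\dist(s,v)$, and the distances of its tree vertices differ from this by at most $L$. We use the depth bound $(2L+1)D$. For $v$ and its tree vertices we use the initial lower bound $\max\{0,(2L+1)d_0(v)-L\}$, truncated at $(2L+1)D+1$. Each of them then rises by at most $(2L+1)(d_{\rm final}(v)-d_0(v))+2L$ levels.

The size of the new graph plus its total rise is thus $O((n+m+\Delta)L^2)$. Now apply Theorem~\ref{thm:bounded}.
\end{proof}

\section{The Incremental Version}\label{sec:lower}

The algorithm above relies on a vertex rising only if \emph{all} its shortest paths are destroyed, so that it suffices to watch one of them. A vertex drops if \emph{any} shorter path appears. We show that no layout of near-linear size can anticipate all such paths.

\medskip\noindent{\bf The model.}
A block holds at most $B$ vertex names and internal memory at most $M$. Names can be copied and discarded in internal memory, and an I/O reads or writes one block. While an update is processed, the name of every vertex whose level changes must be in internal memory at some time. There are no other restrictions. In particular, the algorithm knows the current graph and the position of every name for free, and it may rearrange the disk at any time. It does not know future updates.

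The algorithm has \emph{redundancy} $r$, a positive integer, if the disk holds at most $rn$ copies of names between updates. On sparse graphs, the algorithm of Theorem~\ref{thm:general} has redundancy $O(\log n)$.

\medskip\noindent{\bf The graph.}
Let $n$ be sufficiently large and $M\le n/40$. Put
\[
\lambda=\lceil\log_2 n\rceil,\quad \varepsilon=\frac1{40r\lambda},\quad \delta=80r\lambda^2,\quad g=\delta\lambda,\quad p=\Bigl\lfloor\frac n{4g}\Bigr\rfloor .
\]
Let $\ell\ge1$ be an integer such that $k:=\delta^\ell$ satisfies
\begin{equation}\label{eq:k}
k\le \frac{n}{Bg\delta}.
\end{equation}
Then $\ell\le\lambda$ and $pg\ge n/5$. It follows that $Bk\le5p/\delta\le\varepsilon p/12$ and $p/k\ge16$.

\begin{lemma}\label{lem:expander}
There is a union of $\delta$ perfect matchings between two sets of $p$ vertices in which every subset $X$ of the second set with $|X|\le\varepsilon p/(12\delta)$ has at least $(1-\varepsilon)\delta|X|$ neighbors.
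\end{lemma}
\begin{proof}
This is the standard argument for lossless expanders. Choose the matchings independently and uniformly, and fix $X$ of size $x$. Reveal the $\delta x$ partners of $X$ one at a time. Whatever has been revealed before, the next partner repeats an earlier one with probability at most $\delta x/(p-x)\le\varepsilon/6$.

By the Chernoff bound, at least $\varepsilon\delta x$ repeats occur with probability at most $(e/6)^{\varepsilon\delta x}$. As $\varepsilon\delta=2\lambda$, this is at most $p^{-2x}$. There are at most $p^x$ sets of size $x$, and $\sum_{x\ge1}p^{-x}<1$.
\end{proof}

Take layers $V_0,\dots,V_\ell$ of $p$ vertices each. Join $V_{i-1}$ to $V_i$ by the graph of Lemma~\ref{lem:expander}, with $V_i$ as the second set. Give every vertex of $V_\ell$ its own $g$ \emph{leaves}. For a parameter $T\le n/2-2$, add a path $s=z_0,z_1,\dots,z_{T+1}$ and join $z_{T+1}$ to all of $V_0$. Pad the graph to $n$ vertices with pendant neighbors of $s$.

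The graph has at most $2n$ edges and depth $T+\ell+3$. Its edges may all be directed away from $s$, or may all be undirected. The proof is the same in both cases.

A vertex of $V_\ell$, and each of its leaves, is \emph{below} $u\in V_0$ if a path of $\ell$ edges leads to that vertex from $u$. At most $k$ vertices of $V_\ell$ are below any $u$, and each of them is below at most $k$ vertices of $V_0$. Let $X\subseteq V_\ell$ with $|X|\le B$. Since $B\delta^{\ell-1}\le\varepsilon p/(12\delta)$, Lemma~\ref{lem:expander} applies $\ell$ times and gives
\begin{equation}\label{eq:expand}
\bigl|\{u\in V_0:\text{some vertex of }X\text{ is below }u\}\bigr|\ge(1-\varepsilon\ell)\,k\,|X| .
\end{equation}

\medskip\noindent{\bf The insertions.}
There are phases $\tau=T,T-1,\dots,1$, in this order. Each consists of $t=\lfloor p/(8k)\rfloor\ge p/(16k)$ insertions. An insertion in phase $\tau$ picks $u\in V_0$ uniformly at random and adds the edge $(z_\tau,u)$. A repeated edge changes nothing.

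During phase $\tau$, every path from $s$ to a leaf passes through $z_1,\dots,z_\tau$ and later through $V_0$. So every leaf has level at least $\tau+\ell+2$. Equality holds exactly for the leaves below a vertex that was picked in this phase.

\begin{lemma}\label{lem:one}
Fix the history before an insertion, and suppose that the disk holds at most $rn$ copies of names. Then the insertion takes at least $k/2$ I/Os in expectation.
\end{lemma}
\begin{proof}
Call a leaf \emph{fresh} if its name is not in internal memory and it is not below a vertex picked earlier in the phase. At least $pg-M-tkg\ge\frac34pg$ leaves are fresh. Let $W(u)$ be the number of fresh leaves below $u$. By (\ref{eq:expand}) with $|X|=1$, and since $\varepsilon\ell\le1/40$,
\[
\Exp[W(u)]\ge\tfrac34\,pg\cdot\tfrac{39}{40}\cdot\tfrac kp\ge\tfrac58\,kg .
\]
The levels of all these leaves change. Each of their names must therefore be read from a block that was on disk before the insertion.

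Consider one such block $Y$, and let $|Y|$ be the number of names in it. For $1\le j\le g$, let $X_j\subseteq V_\ell$ be the set of vertices that have at least $j$ of their leaves in $Y$. Then $\sum_j|X_j|\le|Y|\le B$. Let $a_j(u)$ be the number of vertices of $X_j$ below $u$. The number of leaves in $Y$ that are below $u$ equals
\[
\sum_{j=1}^g a_j(u)\;\le\; g+e_Y(u),\qquad\text{where } e_Y(u)=\sum_{j=1}^g\max\{a_j(u)-1,0\}.
\]
We have $\sum_u a_j(u)\le k|X_j|$. By (\ref{eq:expand}), at least $(1-\varepsilon\ell)k|X_j|$ terms of this sum are positive. Hence $\sum_u e_Y(u)\le\varepsilon\ell k|Y|$. Summing over \emph{all} blocks on disk,
\[
\Exp\Bigl[\sum_Y e_Y(u)\Bigr]\le\frac{\varepsilon\ell k\cdot rn}{p}\le\frac{k}{40}\cdot\frac np\le\frac{kg}{8}.
\]
If the algorithm reads $R(u)$ blocks, then $W(u)\le g\,R(u)+\sum_Y e_Y(u)$. Taking expectations gives $\Exp[R(u)]\ge k/2$.
\end{proof}

\begin{theorem}\label{thm:lower}
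There is a constant $c$ for which the following holds. Let $M\le n/40$, $D\le n/2$ and $K:=\min\{D,n/B\}\ge c\,r^3\log^7 n$. There are a graph with $n$ vertices and $O(n)$ edges, directed or undirected as desired, and a random sequence of $n$ insertions, such that the BFS depth never exceeds $D$ and every algorithm of redundancy $r$ takes
\[
\Omega\bigl(K/(r^3\log^7 n)\bigr)
\]
expected I/Os per insertion.
\end{theorem}
\begin{proof}
Choose $\ell$ maximal with $k=\delta^\ell\le K/(g\delta)$. Since $g\delta^2=80^3r^3\lambda^7$, the assumption on $K$ ensures $\ell\ge1$. Condition (\ref{eq:k}) holds, and $k>K/(g\delta^2)$.

Let $T=\lceil n/t\rceil$ and stop after $n$ insertions. Then
\[
T\le16kn/p+1\le80kg+1\le D/\lambda^2+1 .
\]
So the depth $T+\ell+3$ is at most $D$, and in particular $T\le n/2-2$. Lemma~\ref{lem:one} applies to every insertion.
\end{proof}

\section{Extensions}\label{sec:ext}

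\noindent{\bf Deep graphs.}
When $D$ is close to $n$, it is better to load all vertices for every deletion. No boxes and no randomness are needed then. The following algorithm can be seen as the decremental algorithm of~\cite{Mey08} with a separate lag for every vertex.

\begin{theorem}\label{thm:sort}
In any directed or undirected graph, $\Omega(n)$ edge deletions can be processed deterministically with $O(\sort(n+m))$ amortized I/Os each, including the output of all levels.
\end{theorem}
\begin{proof}
For each deletion, insert every vertex $v$ with old level $i\le D$ into a priority queue at $(i,v)$, together with its remaining out-edges. Also insert a token at $(0,s)$. At equal positions, tokens are removed first.

If $v$ meets a token at $(i,v)$, it settles on level $i$, and each out-edge $(v,x)$ is replaced by a token at $(i+1,x)$. Otherwise $v$ and its out-edges move to $(i+1,v)$, or are dropped if $i=D$. Tokens that meet no vertex are discarded. Old levels are lower bounds on new ones, so by induction on $i$ exactly the vertices with new level $i$ settle on level $i$. The initial levels are computed in the same way from $d_0$.

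There are $O(q(n+m)+\Delta)$ queue operations, and the queue holds $O(n+m)$ items. The claim follows from $\Delta=O(n(n+m))$ and $q=\Omega(n)$.
\end{proof}

\noindent{\bf Insertions with unlimited space.}
Extra copies of names have to be written, and this costs I/Os as well. We thus obtain a lower bound that does not restrict the space.

\begin{theorem}\label{thm:unlimited}
Let $M\le n/40$ and $n\ge cB^{5/2}\log^7 n$ for a sufficiently large constant $c$. There are a sparse graph of constant depth and a random sequence of $O(n/B)$ insertions, during which every level drops by at most $1$, with the following property. In the model of Section~\ref{sec:lower}, every algorithm that starts from the vertex and edge lists takes $\Omega(n/(\sqrt B\log^3 n))$ expected I/Os in total, including preprocessing.
\end{theorem}
\begin{proof}
Use the construction with $r=\lceil5+2\sqrt B\,\rceil$ and $\ell=T=1$. Condition (\ref{eq:k}) holds, and there are $t\le n/(g\delta)=O(n/B)$ insertions. Each new edge $(z_1,u)$ shortens the path $z_1,z_2,u$ by one edge, and a shortest path uses at most one new edge. So no level drops by more than $1$.

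Let $Z$ be the expected number of I/Os. We may assume $Z\le n/\sqrt B$. With probability at least $1/2$, the algorithm then performs at most $2n/\sqrt B$ I/Os. The input contains at most $5n$ names, so in this event the disk never holds more than $rn$ copies. Hence every insertion satisfies the hypothesis of Lemma~\ref{lem:one} with probability at least $1/2$. This gives
\[
Z\ge tk/4\ge p/64=\Omega\bigl(n/(\sqrt B\log^3 n)\bigr).\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

Under edge deletions, exact BFS levels can be maintained with $\tilde O(1/\sqrt B)$ I/Os per unit of change. Under insertions and in near-linear space, indivisible names rule out any substantial improvement over either paying one I/O per change or scanning the graph.

The main open problem is whether deletions allow $\tilde O(1+D/B)$ I/Os per update. Our lower bounds do not apply to deletions. The factor $\sqrt B$ arises from balancing $1/h$ opened boxes against $O(h)$ broken certificates per epoch. It is also open whether Theorem~\ref{thm:general} has a deterministic version, and whether superlinear space lets an incremental algorithm attain the bound of Theorem~\ref{thm:unlimited}.

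\end{document}
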